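# Outcome-flipping thresholds for genuine multipartite nonlocality beyond the Svetlichny limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Readout errors limit the number of parties for which genuine multipartite nonlocality can be certified. When each of $n$ parties records one bit, the Svetlichny inequality tolerates a flipping probability of about $0.173/n$. We show that this threshold is exactly optimal over all states and all Bell inequalities with two settings per party, and that more settings overcome it. For the no-signalling definition of genuine multipartite nonlocality, a seven-setting inequality improves the threshold of the same GHZ state for every $n\ge3$, reaching $0.226/n$ asymptotically. Our main result removes the $1/n$ scaling. We construct quantum correlations with one bit per party that remain genuinely $n$-partite nonlocal, in the same sense, at flipping probability $\exp(-C\sqrt{\ln n\,\ln\ln n})$. The optimal tolerance therefore decays more slowly than every power of $n$.

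## 1 Introduction

Genuine multipartite nonlocality (GMN) rules out any explanation of an $n$-party experiment by two groups that share only classical randomness [1,2]. Its standard test is the Svetlichny inequality on a Greenberger–Horne–Zeilinger (GHZ) state [2]. Svetlichny's model permits signalling inside each group. Because this leads to operational inconsistencies, the groups are now commonly required to be no-signalling [3,4].

Wang, Qiao, Chen and Wang [5] recently determined how misalignment and outcome flipping degrade the usual GHZ tests. For the Svetlichny inequality they obtained the critical correct-readout probability

$$p_{\rm cr}^{\rm Sve}=\tfrac12\left(1+2^{-1/(2n)}\right),\tag{1}$$

so that $1-p_{\rm cr}^{\rm Sve}\simeq\ln2/(4n)$. This is the threshold of one inequality, and it leaves open whether GMN itself is so fragile.

Related work does not settle this question. Curchod et al. [4] and Batle et al. [6] gave other two-setting tests. Amr et al. [7] found unbounded violations of bilocality in general scenarios, but showed that full-correlation violations are bounded by a constant. Full-correlation tests therefore tolerate only $O(1/n)$ flipping. Filippov et al. [8] showed that vanishing local depolarization destroys the genuine entanglement of many qubits. Error correction has been used to protect logical Bell tests [9], but no local code can protect a party's single recorded bit.

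Here we optimize over the test. We prove that $m$ settings per party tolerate a flipping probability of at most $\ln m/(4n)$, and that Eq. (1) is exact for $m=2$. These limits hold for both definitions of GMN. For the no-signalling definition, we then improve on Eq. (1) with the same GHZ state, and raise the tolerance from $\Theta(1/n)$ to $n^{-o(1)}$ with an encoded state. To our knowledge, no earlier test with one bit per party exceeds the $1/n$ scaling.

The paper is organized as follows. Section 2 defines the models. Section 3 derives the upper bounds and the improved GHZ threshold. Section 4 proves the main result, using auxiliary statements proved in the appendices. Section 5 discusses limitations and open questions.

## 2 Bilocal Correlations and Measurement-Imperfection Models

### 2.1 Bilocal correlations

Each party chooses a setting $x_i$ from a finite set and records one bit $a_i$, which we also write as the sign $(-1)^{a_i}$. A behaviour is *bilocal* if

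$$P(a|x)=\sum_\lambda p_\lambda\,P^\lambda_{G}(a_G|x_G)\,P^\lambda_{\bar G}(a_{\bar G}|x_{\bar G}),\tag{2}$$

where the nontrivial cut $G|\bar G$ may depend on $\lambda$ and both factors are no-signalling [3]. Otherwise it has GMN. Bilocal behaviours form a polytope, so GMN is equivalent to the violation of a linear inequality. Svetlichny's model is Eq. (2) without the no-signalling condition.

### 2.2 Models of imperfect measurements

*Incoherent outcome flipping.* As in Ref. [5], each recorded bit is inverted independently with probability $\varepsilon=1-p\le1/2$. This multiplies every local observable by the visibility $\eta=2p-1$. We denote the resulting behaviour by $P'$. Flipping preserves bilocality, so GMN at one value of $\varepsilon$ implies GMN at every smaller value.

*Coherent angular misalignment.* For GHZ states we also allow a common rotation of all observables by an angle $\theta$ about the $z$ axis. The Svetlichny inequality is then violated when $\eta^n\cos(n\theta)>1/\sqrt2$.

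## 3 Thresholds with a Bounded Number of Settings

### 3.1 Upper bound for all states and inequalities

Independent flips can be concentrated on a single party. The argument is in the spirit of the channel decompositions of Ref. [8].

Consider two parties with visibilities $\eta_1,\eta_2\in[-1,1]$. Their flip pattern has even weight with probability $(1+\eta_1\eta_2)/2$. Draw in advance one pattern from $\{00,11\}$ and one from $\{01,10\}$, each from its conditional distribution. Then use the even pattern with that probability, and the odd pattern otherwise.

The two patterns differ in exactly one position. Given the advance draw, one party is therefore relabelled deterministically, and the other has visibility $\pm\eta_1\eta_2$. Repeating the step with the remaining parties writes the noise as a mixture of processes in which one party has visibility $\pm\eta^n$ and all others are relabelled deterministically.

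Let that party have observables $A_1,\dots,A_m$. After dilation we may assume $A_x^2=\mathbb 1$. We use the known joint measurability of $m$ binary observables at visibility $1/\sqrt m$ [10]. Explicitly, for $s\in\{\pm1\}^m$,

$$E_s=2^{-m-1}\Big(\mathbb 1+\frac1{\sqrt m}\sum_xs_xA_x\Big)^2,\qquad \sum_sE_s=\mathbb 1,\qquad\sum_ss_xE_s=\frac{A_x}{\sqrt m}.\tag{3}$$

If $\eta^n\le1/\sqrt m$, the party can measure $\{E_s\}$ before receiving its setting and answer $s_x$, with further flips if needed. Conditioning on $s$ gives a decomposition of the form (2). GMN with $m$ settings thus requires

$$\varepsilon<\tfrac12\left(1-m^{-1/(2n)}\right)\le\frac{\ln m}{4n}.\tag{4}$$

For $m=2$ this coincides with Eq. (1). Hence Eq. (1) is the exact two-setting threshold over all states, dimensions and inequalities, under either definition of GMN.

For qubits there is also a bound independent of $m$, from Werner's construction [11]. Let $A=\alpha+\vec a\cdot\vec\sigma$ with $|\alpha|+|\vec a|\le1$. Measuring the uniform POVM $(\mathbb 1+\hat k\cdot\vec\sigma)\,d\hat k$ and answering with mean $\alpha/2+|\vec a|\,\mathrm{sgn}(\hat k\cdot\vec a)$ reproduces $A/2$. GMN with qubits therefore requires $\eta^n>1/2$.

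### 3.2 An improved threshold for GHZ states

Give each party seven settings: $A_0$, $A_1$, $Z$, and $B_{x,\pm}$ with $x\in\{0,1\}$. For a distinguished party $i$, define

$$\bar A_x=\tfrac12(B_{x,+}+B_{x,-}),\qquad D_x=\tfrac12(B_{x,+}-B_{x,-}),\qquad D=\tfrac12(D_0+D_1).$$

Let $\Pi_\pm$ indicate that all other parties obtain $\pm1$ with setting $Z$. With $t=\sum_jx_j$, put

$$S_i=2^{1-n}\sum_x(-1)^{t(t-1)/2}\Big\langle\bar A^{(i)}_{x_i}\prod_{j\ne i}A^{(j)}_{x_j}\Big\rangle,\qquad I_i=S_i+\langle(1+D)\Pi_+\rangle+\langle(1-D)\Pi_-\rangle.\tag{5}$$

The sum and difference settings of a distinguished party come from Refs. [12,13]. The unanimity terms appear in the entanglement witness of Ref. [6]. We combine them with the Svetlichny expression and average over $i$.

Take one product term of Eq. (2), with $i\in\bar G$. Keeping only the unanimity conditions on $G$ can only increase the last two terms of $I_i$. These terms then factorize across the cut, so their sum is at most $1+|\langle D\rangle|$.

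Let $U_k$ and $V_k$ be the averages of the signed correlators on $G$ and $\bar G$, over inputs of parity $k$. The identity $\binom{t_1+t_2}2=\binom{t_1}2+\binom{t_2}2+t_1t_2$ gives

$$S_i=\tfrac12\left[V_0(U_0+U_1)+V_1(U_0-U_1)\right]\le\max_k|V_k|.$$

For any product $R$ of other parties' signs, no-signalling and $|R+1|+|R-1|=2$ imply $|\langle\bar A_xR\rangle|+|\langle D_x\rangle|\le1$.

If $|\bar G|\ge2$, then $x_i$ is uniform within each $V_k$. Hence $S_i\le1-|\langle D\rangle|$ and $I_i\le2$. If $\bar G=\{i\}$, put $\delta=\min_x|\langle D_x\rangle|$. Then $S_i\le1-\delta$ and $|\langle D\rangle|\le(1+\delta)/2$, so $I_i\le5/2$. For $n\ge3$ a cut isolates at most one party. Every bilocal behaviour therefore satisfies

$$I=\frac1n\sum_iI_i\le2+\frac1{2n}.\tag{6}$$

On $(|0\rangle^{\otimes n}+|1\rangle^{\otimes n})/\sqrt2$, let $A_x$ be equatorial with azimuth $x\pi/2-\pi/(4n)$. Choose $Z=\sigma_z$ and $B_{x,\pm}=\cos\varphi\,A_x\pm\sin\varphi\,\sigma_z$. Under both imperfections,

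$$I=\sqrt2\,\eta^n\cos(n\theta)\cos\varphi+\eta\,(p^{n-1}-\varepsilon^{n-1})\sin\varphi+p^{n-1}+\varepsilon^{n-1}.$$

A suitable $\varphi$ thus certifies GMN whenever

$$\sqrt{2\eta^{2n}\cos^2(n\theta)+\eta^2(p^{n-1}-\varepsilon^{n-1})^2}+p^{n-1}+\varepsilon^{n-1}>2+\frac1{2n}.\tag{7}$$

This open region contains the entire closed Svetlichny region $\eta^n\cos(n\theta)\ge1/\sqrt2$. Indeed, the first term under the root is then at least $1$, and the other terms increase with $\eta$. It suffices to check $\theta=0$ and $\eta=2^{-1/(2n)}$:

- For $n=3$, the left side exceeds $2.173>13/6$.
- For $n=4$, it exceeds $2.165>17/8$.
- For $n\ge5$, the bound $p\ge\sqrt\eta$ gives $p^{n-1}>0.84$. Also $\eta>0.933$ and $\varepsilon^{n-1}<10^{-5}$. The left side exceeds $\sqrt{1+0.78^2}+0.84>2.1$.

The threshold (1) is therefore strictly improved for every $n\ge3$. For $\theta=0$ and $\varepsilon=c/n$, Eq. (7) becomes $e^{-4c}+2e^{-c}>2$ as $n\to\infty$, which holds for $c\le0.226$. For $p=1$ it reads $\cos^2(n\theta)>(4n+1)/(8n^2)$. The angular half-width then approaches $\pi/(2n)$, twice the Svetlichny value.

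## 4 Thresholds beyond the $1/n$ Scaling

We now prove the main result. **There is a constant $C$ such that, for every sufficiently large $n$, some finite-dimensional quantum behaviour with one output bit and $2^{O(n^2)}$ settings per party retains GMN for all**

$$\varepsilon\le\exp\!\big(-C\sqrt{\ln n\,\ln\ln n}\,\big).\tag{8}$$

In each round a few parties act as *players*. The others act as *helpers*, and their bits form a noisy codeword that predicts parities of the players' answers. A player who is cut off from most helpers cannot be correlated with this prediction. Truncated inclusion–exclusion turns this into a contradiction, although no round tests all parties at once.

### 4.1 Guessing bound and one-bit readout

*Guessing bound.* Let $J$ be a block-diagonal binary matrix with $q$ independent blocks, each a uniformly random symmetric $22\times22$ matrix with zero diagonal. Let $u\in\mathbb F_2^{22q}$ be uniform. We call $(J,u)$ a *question* and write $Q_J(u)=\sum_{k<l}J_{kl}u_ku_l$. The commuting observables $g_k(J)=X_k\prod_lZ_l^{J_{kl}}$ satisfy

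$$\prod_kg_k(J)^{u_k}=(-1)^{Q_J(u)}X^uZ^{Ju}.$$

Measure all $g_k(J)$ on one half of a maximally entangled state, obtaining bits $v$. Measure $X^uZ^{Ju}$ on the other half, obtaining the bit $a$. These operators are real and symmetric, so $a=Q_J(u)+u\cdot v$.

In contrast, Appendix A shows that every function $f$ with values in $[-1,1]$ obeys

$$\mathbb E_J\max_v\Big|\mathbb E_u\,f(u,Ju)(-1)^{Q_J(u)+u\cdot v}\Big|\le2^{-q}.\tag{9}$$

Related bipartite games were studied in Ref. [14].

*One-bit readout.* Suppose that each *mode* $w\in\{0,1\}^b$ and each *colour* $c\in\{1,\dots,k\}$ has a finite list $\mathcal O_{w,c}$ of Pauli observables on a register. Suppose also that observables of different colours in the same mode commute.

Appendix B encodes the register into $k^2b$ shares, and each mode assigns a colour to every share. For any choice of $O_c\in\mathcal O_{w,c}$, one Pauli measurement per share implements the joint measurement of $O_1,\dots,O_k$. The outcome of $O_c$ is the sum modulo 2 of the bits of colour $c$.

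### 4.2 Encoded state and measurements

Set $\mu=\lceil\sqrt{\ln n/\ln\ln n}\rceil$. Let $h$ be the largest power of two with $h^\mu\le n/\ln^4n$. With $c_0=22^2\cdot231$, define

$$M=h^\mu,\qquad N=4M,\qquad r=\lfloor h/(2\mu)\rfloor^\mu,\qquad q=\lfloor h^{\mu-1}/c_0\rfloor,\qquad T=c_0q.$$

For large $n$ we have $M\ge2^{-\mu}n/\ln^4n$, $r\ge M/(4\mu)^\mu$ and $h\le n^{1/\mu}$. We can therefore fix an integer $W$ with

$$\ln n\le W=\exp\!\big(O(\sqrt{\ln n\,\ln\ln n})\big),\qquad \min\{r,\,q,\,M/4\}\ge n/W.\tag{10}$$

We prove GMN at $\varepsilon=W^{-6}$, which gives Eq. (8).

Let $K$ be the least odd integer with $K\ge20\varepsilon n$. We call a quantity *negligible* if it is $\exp(-\Omega(n/W^4))$. A negligible quantity stays negligible when multiplied by $\mathrm{poly}(n)(2n)^K=\exp(O(n/W^5))$.

Divide the parties into $r$ blocks $B_\beta$ of size at most $W$. Each party keeps a private register of $22q$ qubits, maximally entangled with a reference register. The references are encoded and distributed in three steps.

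*Cells.* Apply one-bit readout to each 22-qubit unit of each reference. The modes are the $2^{231}$ possible blocks of $J$, and colour $k$ has the single observable $g_k(J)$. We call the resulting shares of party $i$'s reference the *cells* $e=(i,t)$, with $t=1,\dots,T$.

A matrix $J_i$ prescribes one observable and one colour for each of these cells. Given $u_i$, a cell is *active* if the coordinate of $u_i$ belonging to its colour is $1$. The bits of the active cells sum to $u_i\cdot v$.

*Polynomial encoding.* Appendix C constructs:

- a field $\mathbb F$ of characteristic two and a set $\Gamma\subset\mathbb F$ of size $O(\ln^2n)$;
- an additive code $\mathcal C\subset\mathbb F^N$ of distance greater than $M$;
- additive maps $\phi_\beta,\psi_{\beta,t}:\mathbb F^N\to\mathbb F_2$;
- an encoding of each cell into pieces labelled by $(j,\gamma)\in\{1,\dots,N\}\times\Gamma$.

Any prescribed observable of a cell $e=(i,t)$, with $i\in B_\beta$, is measured by one Pauli measurement per piece. Let $v_e$ be its outcome and let $o(j,\gamma)$ be the bits of the pieces. The word $s_e(j)=\sum_\gamma\gamma\,o(j,\gamma)$ satisfies

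$$s_e\in\mathcal C,\qquad\phi_{\beta'}(s_e)=\delta_{\beta\beta'}v_e,\qquad\psi_{\beta,t'}(s_e)=\delta_{tt'}v_e.\tag{11}$$

An unmeasured cell is called *idle* and has $s_e=0$ and $v_e=0$.

*Sites.* For each $(j,\gamma)$, collect the pieces of all cells into one register. Apply one-bit readout with three colours and one mode for each cell. In mode $(i,t)$, the three colour classes are the cell $(i,t)$, the other cells of $i$, and all remaining cells. The observables of a colour are the products of the piece observables of its non-idle cells.

This produces $9N|\Gamma|\lceil\log_2(nT)\rceil=O(M\ln^3n)\le n$ shares, which we give to distinct parties. *Site* $j$ consists of the parties whose shares have first index $j$.

An *instruction* for a site specifies a mode and, for each cell, either a prescribed observable or idleness. For every union $\mathcal G$ of colour classes, the site's bits determine the $j$th symbol of $s_{\mathcal G}=\sum_{e\in\mathcal G}s_e$.

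*Settings.* A helper receives the instruction of its site and measures its share, or outputs $0$ if it has none. A player receives $(u_i,J_iu_i)$ and measures $X^{u_i}Z^{J_iu_i}$ on its private register. In addition, every pair of parties shares a Bell pair, on which it can play the chained Bell game [15] with $16W$ settings per side. There are at most $n^2$ cells, so each party has $2^{O(n^2)}$ settings.

*Decoding.* All rounds with helpers have at most $KW\le M/8$ players. A set $\mathcal G$ of cells is *readable* if it is a union of colour classes at every site and all instructions agree on its cells. Different sites may use different modes.

For a readable set, form the word from the recorded bits, using a player's answer in place of its missing helper bit. Let $\hat s_{\mathcal G}$ be the nearest codeword, with ties broken by a fixed rule. If at most $M/8$ flips occur, the word lies within distance $M/4$ of $s_{\mathcal G}$, and so $\hat s_{\mathcal G}=s_{\mathcal G}$. Here $s_{\mathcal G}$ is defined by letting the players also measure their shares, which does not affect their answers. By Hoeffding's inequality, more flips occur with probability at most

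$$\zeta=\exp[-n/(8W^2)].$$

### 4.3 Quantum value under outcome flipping

Let $S$ be a set of at most $K$ blocks. Draw independent questions for all parties, and make the members of these blocks players. Instruct all sites, in one fixed mode, to measure the active cells and leave the others idle. Let $\hat s$ be the decoded word for the set of all cells. For $\beta\in S$, define

$$\sigma_\beta=(-1)^{\phi_\beta(\hat s)+\sum_{i\in B_\beta}[a_i+Q_{J_i}(u_i)]}.$$

We consider the linear functional

$$\mathcal F=\sum_{|S|\le K}\langle R_S\rangle_S,\qquad R_S=\prod_{\beta\in S}(\sigma_\beta-1),\tag{12}$$

where $\langle\cdot\rangle_S$ is the expectation in the round just described. The sum has at most $n^K$ terms, and $|R_S|\le2^K$.

When decoding succeeds, Eq. (11) shows that $\sigma_\beta$ is the sign given by the parity of the flips in $B_\beta$. Up to a negligible error, $\mathcal F(P')$ is therefore $\sum_{|S|\le K}\prod_{\beta\in S}(-\delta_\beta)$, where $\delta_\beta=1-\eta^{|B_\beta|}$.

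We have $\sum_\beta\delta_\beta\le2\varepsilon n$ and $\prod_\beta(1-\delta_\beta)=\eta^n$. The Bonferroni inequality of even order $K+1$ bounds the sum from below by

$$\eta^n-\frac{(2\varepsilon n)^{K+1}}{(K+1)!}\ge e^{-4\varepsilon n}-e^{-20\varepsilon n}.$$

Hence, for large $n$,

$$\mathcal F(P')\ge\tfrac12\exp(-4n/W^6).\tag{13}$$

### 4.4 Exclusion of bilocal models

Suppose that $P'$ has the form (2), and group its terms as $P'=P_0+\sum_{i=1}^nP_i$. Here $P_0$ contains the cuts with more than $n/W$ parties on each side. The component $P_i$ contains the remaining cuts whose smaller side has least element $i$. Each component is unnormalized, no-signalling, and bounded entrywise by $P'$. We show that each has a negligible upper bound on $\mathcal F$.

*Large cuts.* Choose $\lfloor n/2\rfloor$ disjoint pairs uniformly at random, and let them play independent chained games. Put $\tau=1/(64W^2)$.

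Under $P'$, each game is lost independently with probability at most $\sin^2[\pi/(64W)]+2\varepsilon\le\tau/2$. By Hoeffding's inequality, the fraction of lost games reaches $\tau$ with negligible probability.

In any term of $P_0$, each pair crosses the cut with probability at least $1/W$. Its marginal is then local and loses with probability at least $1/(32W)$. The mean lost fraction is thus at least $2\tau$, so the fraction reaches $\tau$ with probability at least $\tau$. The total weight of $P_0$ is therefore negligible, and so is $\mathcal F(P_0)$.

*Changing settings.* Fix $i$ and let $B_\beta$ be its block. We use two rules.

(a) Consider a property of the recorded bits that holds under $P'$ whenever at most $M/8$ flips occur. It fails under $P_i$ with weight at most $\zeta$, because $P_i\le P'$. This applies to the relations among decoded words that follow from Eq. (11). It also applies to the property that a readable word lies within distance $M/4$ of $\mathcal C$.

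(b) When the latter property holds, the decoded word can be computed without the bits of any set $Y$ of parties that meets at most $M/4$ sites. Setting those bits to zero leaves the word within distance $M/2$ of the same codeword, and the code distance exceeds $M$. Now change the settings in $Y$, keeping one or two given sets of cells readable. By no-signalling, the joint distribution under $P_i$ of their decoded words and of all bits outside $Y$ changes by $O(\zeta)$.

*Pairing the terms.* Let $\beta\notin S$. If $|S|=K$, then $R_S\le0$ because $K$ is odd. If $|S|<K$, rule (b) with $Y=B_\beta$ gives

$$\langle R_S\rangle_S+\langle R_{S\cup\{\beta\}}\rangle_{S\cup\{\beta\}}=\langle\sigma_\beta R_S\rangle_{S\cup\{\beta\}}+O(2^K\zeta),\tag{14}$$

with all expectations taken under $P_i$. These two cases account for every term of Eq. (12). It remains to bound the right side of Eq. (14).

*Removing $u_i$ from the helpers' settings.* Fix the questions of all parties other than $i$. Let $\mathcal G_i$ be the cells of $i$, and let $\mathcal G_0$ be all other cells. The players' settings stay fixed in the following steps.

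First change the modes to $(i,1)$, one site at a time. The set of all cells stays readable, so rule (b) applies at each step. Afterwards $\mathcal G_i$ and $\mathcal G_0$ are separately readable. Put $\hat v_t=\psi_{\beta,t}(\hat s_{\mathcal G_i})$. By rule (a) and Eq. (11), apart from weight $\zeta$,

$$\sigma_\beta R_S=(-1)^{a_i+Q_{J_i}(u_i)+\sum_{t\ \rm active}\hat v_t}\;\Theta.\tag{15}$$

Here $|\Theta|\le2^K$, and $\Theta$ depends only on $\hat s_{\mathcal G_0}$ and the other players' bits.

Next treat each idle cell $(i,t')$ in turn:

1. Change the modes to $(i,t')$, one site at a time. Both $\mathcal G_i$ and $\mathcal G_0$ stay readable.
2. The set $\mathcal G'=\mathcal G_i\setminus\{(i,t')\}$ is now readable. By rule (a), its decoded word gives the same $\hat v_t$ for all $t\ne t'$.
3. One site at a time, change the instruction for $(i,t')$ from idle to the observable prescribed by $J_i$. Both $\mathcal G'$ and $\mathcal G_0$ stay readable.
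4. The set $\mathcal G_i$ is readable again, and rule (a) lets us compute the $\hat v_t$ from it.

Finally return to mode $(i,1)$, one site at a time. There are $O(NT)=O(n^2)$ steps, so the expectation of the right side of Eq. (15) changes by $O(n^22^K\zeta)$.

All cells of $i$ are now measured, and only party $i$ has a setting that depends on $u_i$. The sum in Eq. (15) still runs over the originally active cells. It equals $u_i\cdot V$, where $V_k$ is the sum of the $\hat v_t$ of colour $k$.

*Using the cut.* Take one product term of $P_i$, with small side $G\ni i$. Since $|G|\le M/4$, rule (b) lets us compute $V$ and $\hat s_{\mathcal G_0}$ from the bits of $\bar G$ alone. Summed over the terms of $P_i$, this replacement fails with weight $O(\zeta)$.

Condition on the bits of the other players in $G$. By no-signalling within $G$, their distribution does not depend on $(J_i,u_i)$. For the same reason, the conditional mean of $(-1)^{a_i}$ is a function $f(u_i,J_iu_i)$ of party $i$'s setting alone.

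For given settings, the bits of $\bar G$ are independent of those of $G$, and their distribution does not depend on $u_i$. Averaging over $u_i$ first and applying Eq. (9) bounds the expectation of Eq. (15) by $2^K2^{-q}$.

Collecting the errors gives

$$\mathcal F(P_i)\le(2n)^K\left[2^{-q}+O(n^2\zeta)\right],\tag{16}$$

which is negligible. Summing over the components contradicts Eq. (13) for large $n$. Hence $P'$ has GMN, which proves Eq. (8).

## 5 Conclusion and Discussion

We have shown that the $1/n$ readout threshold of the Svetlichny inequality is not a limit of no-signalling GMN itself. Table 1 collects the results.

**Table 1.** Tolerable flipping probability for large $n$, with one bit per party. The achievable value in the first row is from Ref. [5].

| Scenario | Achievable | Upper bound |
|---|---|---|
| Two settings, any state | $0.173/n$ | the same, for every $n$ |
| Qubits, any number of settings | $0.226/n$ (GHZ state) | $0.347/n$ |
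| $m$ settings, any state | at least the first row | $\ln m/(4n)$ |
| No restriction | $\exp(-C\sqrt{\ln n\ln\ln n})$ | not determined here |

The encoded construction is asymptotic and is not an experimental proposal. Two of its costs are unavoidable. By Eq. (4), any test with tolerance $n^{-o(1)}$ needs $\exp(n^{1-o(1)})$ settings. Also, the noise replaces at least one outcome by a fair coin with probability $1-\eta^n$, so the genuinely nonlocal weight is at most $\eta^n$. The seven-setting inequality (6) needs only the usual GHZ state.

Both improvements use no-signalling inside the groups. We have not determined whether Eq. (1) can be beaten against Svetlichny's signalling model, or whether a constant flipping probability can be tolerated. We make no claim about secret-key rates.

## Appendix A: Proof of the guessing bound

The proof is a fourth-moment argument, similar to the symmetry step in low-degree testing [16]. Extend $f$ by zero to unused arguments, and put $\Phi(u)=f(u,Ju)(-1)^{Q_J(u)}$. Its Fourier coefficients satisfy

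$$\max_v|\hat\Phi(v)|^4\le\sum_v\hat\Phi(v)^4=\mathbb E_{u,a,b}\,\Phi(u)\Phi(u+a)\Phi(u+b)\Phi(u+a+b).$$

The four values of $Q_J$ sum to $a\cdot Jb$. Write $x=(u,u')$, $y=(a,a')$ and $z=(b,b')$, where a prime denotes multiplication by $J$. By Jensen's inequality, the fourth power of the left side of Eq. (9) is at most

$$\Xi=\mathbb E\,(-1)^{a\cdot b'}f(x)f(x+y)f(x+z)f(x+y+z).\tag{A1}$$

The triple $(x,y,z)$ has a product distribution $\nu^{\otimes q}$ over the units. In one unit, $u,a,b$ are linearly dependent with probability at most $7\cdot2^{-22}$. When they are independent, $(u',a',b')$ is uniform subject to the vanishing of six independent linear forms:

$$u\cdot u',\quad a\cdot a',\quad b\cdot b',\quad u\cdot a'+a\cdot u',\quad u\cdot b'+b\cdot u',\quad a\cdot b'+b\cdot a'.$$

This follows by changing to a basis that begins with $u,a,b$, which preserves the uniform distribution on alternating forms.

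Let $U$ be the uniform measure on triples. Let $\chi$ range over the 64 functions $(-1)^\ell$, where $\ell$ is a linear combination of these forms. Then

$$\nu=\sum_\chi\chi U+\xi,\qquad\|\xi\|_1\le65\cdot7\cdot2^{-22}.$$

Expand $\nu^{\otimes q}$, and take a term with $l$ factors of the type $\chi U$. Fix $x$ and all variables of the other units. Each $\chi$ is then a function of $y$ times a function of $z$, possibly times $(-1)^{a\cdot b'+b\cdot a'}$. The last factor turns $a\cdot b'$ into $a'\cdot b$ in that unit, and exchanging its primed and unprimed coordinates undoes the change.

With $d=2^{22l}$, the remaining uniform average has the form

$$\mathbb E_{y,z}(-1)^{a\cdot b'}f_1(y)f_2(z)f_3(y+z)=d^{-5}\,\mathrm{tr}(F_3^\dagger F_2F_1).$$

Here $|f_k|\le1$ and $F_k=\sum_{a,a'}f_k(a,a')X^aZ^{a'}$. Each $F_k$ has Hilbert–Schmidt norm at most $d^{3/2}$, so the average has modulus at most $d^{-1/2}=2^{-11l}$. Summing all terms gives

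$$\Xi\le\left(64\cdot2^{-11}+455\cdot2^{-22}\right)^q\le16^{-q},$$

which proves Eq. (9).

## Appendix B: One-bit readout of Pauli observables

*Encoding from commutation relations.* We use a standard stabilizer argument. Let $O_1,\dots,O_s$ and $H_1,\dots,H_s$ be Pauli observables on two registers, with the same pairwise commutation signs. The $O_k$ may include the identity. Assume that the $H_k$ are independent, meaning that no nonempty product of them is proportional to the identity.

The operators $H_k\otimes O_k^{\mathsf T}$ commute, so $\prod_k(\mathbb 1+H_k\otimes O_k^{\mathsf T})/2$ is a projector. By independence, its partial trace over the first register is a positive multiple of the identity. It is therefore proportional to the Choi operator of a channel. The vectorized Kraus operators $L$ lie in its range, which means

$$H_kL=LO_k.\tag{B1}$$

Measuring commuting $H_k$ after this channel thus implements the joint measurement of the corresponding $O_k$, including all correlations with other systems.

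*Shares.* Label the shares by $(c_0,c_1,l)$, where $c_0,c_1$ are colours and $1\le l\le b$. In mode $w$, this share has colour $c_{w_l}$. For each item $(w,c,O)$ with $O\in\mathcal O_{w,c}$, build an operator $H_{w,c,O}$ as follows.

1. Place a fresh qubit in a share that has colour $c$ in mode $w$. Let this operator alone act on it, as $Z$.
2. For each pair of anticommuting items $(w,c,O)$ and $(w',c',O')$, place a fresh qubit in a share that has colour $c$ in mode $w$ and colour $c'$ in mode $w'$. Let the two operators act on it as $X$ and $Z$.

The share needed in the second step exists. If $w\ne w'$, choose $l$ with $w_l\ne w'_l$. If $w=w'$, anticommutation forces $c=c'$.

The first step makes the operators independent, and the second gives the required commutation signs. Equation (B1) therefore applies. Each $H_{w,c,O}$ is a tensor product over the shares of colour $c$ in mode $w$, and each of those shares measures its own factor.

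## Appendix C: Polynomial encoding of the cells

This construction combines packed multiplicative secret sharing [17], recovery of Reed–Muller symbols from lines [18], and transversal measurement of CSS codes [19].

*The code.* Let $F$ be the field with $h$ elements, and let $\mathbb F$ be its extension of degree $\mu+1$. Identify $\Omega=F^\mu$ with any $M$ elements of $\mathbb F$, and choose $N$ further distinct elements $z_1,\dots,z_N$. For $g\in\mathbb F[z]$ of degree less than $2M$, define

$$[g,s]=\mathrm{Tr}\sum_jg(z_j)s(j),$$

where $\mathrm{Tr}$ is the trace to $\mathbb F_2$. Let $\mathcal C$ consist of the words with $[g,s]=0$ for every such $g$ that vanishes on $\Omega$.

If a nonzero word has weight at most $M$, some $g$ vanishes on $\Omega$ and on all but one point of its support, and takes any chosen value at the last point. Such a word is not in $\mathcal C$, so the distance exceeds $M$.

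*Lines.* Label the blocks by the points $\beta$ of a grid $F_0^\mu$, where $F_0\subset F$ has $\lfloor h/(2\mu)\rfloor$ elements. Choose $T\le h^{\mu-1}$ pairwise nonproportional nonzero directions $y_t$. For each $\beta$, the punctured lines

$$L_{\beta,t}=\{\beta+\xi y_t:\xi\in F\setminus\{0\}\}$$

are disjoint.

Fix a cell $(i,t)$ with $i\in B_\beta$. Call $g$ *admissible with value* $\lambda(g)\in\{0,1\}$ if, on $L_{\beta,t}$, it agrees with a polynomial in $\xi$ of degree less than $h/2$ whose value at $0$ is $\lambda(g)$. The admissible polynomials form an $\mathbb F_2$-space on which $\lambda$ is linear.

The sum $\sum_{\xi\ne0}\xi^k$ equals $1$ for $k=0$ and vanishes for $0<k\le h-2$. Lagrange interpolation of $gg'$, whose degree is less than $N$, then gives

$$\lambda(g)\lambda(g')=\sum_{\alpha\in L_{\beta,t}}g(\alpha)g'(\alpha)=\sum_j\Lambda_j\,g(z_j)g'(z_j),\tag{C1}$$

for all admissible $g,g'$. The coefficients $\Lambda_j\in\mathbb F$ depend only on the line.

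*Reduction to bits.* Let $\Gamma$ consist of an $\mathbb F_2$-basis of $\mathbb F$ and the sums of pairs of distinct basis elements, so $|\Gamma|=O(\ln^2n)$. The forms $\mathrm{Tr}(\gamma a)\mathrm{Tr}(\gamma b)$, with $\gamma\in\Gamma$, span all symmetric $\mathbb F_2$-bilinear forms on $\mathbb F$.

Apply to Eq. (C1) an $\mathbb F_2$-linear map $\mathbb F\to\mathbb F_2$ that sends $1$ to $1$, and expand each summand in these forms. This yields a set $E$ of pairs $(j,\gamma)$ such that

$$|E_g\cap E_{g'}|\equiv\lambda(g)\lambda(g')\pmod2,\qquad E_g=\{(j,\gamma)\in E:\mathrm{Tr}(\gamma g(z_j))=1\}.\tag{C2}$$

*The pieces.* The piece $(j,\gamma)\in E$ is a register of the same size as the cell, together with one extra qubit for each prescribed observable $O$. It measures $\tilde O=O\otimes Z_O$, where $Z_O$ acts on that extra qubit. Pieces outside $E$ are trivial and give the bit $0$.

Choose polynomials $g$ whose sets $E_g$ form a basis of the binary space of all such sets. The operators $\tilde O^{\otimes E_g}$ are independent because of the extra qubits. By Eq. (C2), they have the commutation signs of $O^{\lambda(g)}$. Equation (B1) supplies the encoding.

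Since $\lambda(g)\equiv|E_g|\pmod 2$, linearity extends the outcome relations from the basis to every admissible $g$:

$$[g,s_e]=\sum_{(j,\gamma)\in E_g}o(j,\gamma)=\lambda(g)\,v_e.\tag{C3}$$

Three choices of $g$ now give Eq. (11).

1. Polynomials that vanish on $\Omega$ are admissible with value $0$. Hence $s_e\in\mathcal C$.
2. The $\mu$-variate Lagrange polynomial of a grid point $\beta'$ has total degree less than $h/2$. Let $g$ interpolate its values on $\Omega$, and set $\phi_{\beta'}=[g,\cdot\,]$. This $g$ is admissible with value $\delta_{\beta\beta'}$.
3. Let $g$ interpolate the indicator of $L_{\beta,t'}$ on $\Omega$, and set $\psi_{\beta,t'}=[g,\cdot\,]$. This $g$ is constant on $L_{\beta,t}$, so it is admissible with value $\delta_{tt'}$.
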